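# A short proof of global well-posedness for the stochastic thin-film equation with an interface potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agresti and Sauerbrey proved that the one-dimensional stochastic thin-film equation with a repulsive potential has a unique global positive solution for positive data in $H^s$, $1/2<s\le1$, and that this solution regularizes instantly. We give a short proof of the full theorem, for Itô and Stratonovich noise together. Local solutions come from a Hilbert-space monotonicity argument, and a single Lyapunov function excludes blow-up. The proof also covers the endpoint exponents and does not need the assumed lower bounds on the mobility.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\beta^k$ be independent Brownian motions for a complete filtration $(\mathcal F_t)$. Let $m,\phi:(0,\infty)\to(0,\infty)$ be smooth, let $\kappa\ge0$, and put $g=\sqrt m$ and $\Phi=m\phi''+\kappa (g')^2$. We study
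$$
du=-\big(m(u)u_{xxx}-\Phi(u)u_x\big)_x\,dt+\sum_k\big(g(u)\psi_k\big)_x\,d\beta^k,\qquad u(0)=u_0. \tag{1}
$$
For $\kappa=0$ this is the Itô stochastic thin-film equation with mobility $m$ and interface potential $\phi$. If $\sum_k\psi_k^2\equiv2\kappa$, it is the Stratonovich equation.

We assume that, for some $\vartheta>2$ and $c,C>0$ and all $r>0$,
$$
m(r)\le C(r^{3-\vartheta/2}+r^6),\qquad r|m'(r)|+r^2|m''(r)|\le Cm(r), \tag{H1}
$$
$$
\phi(r)\ge cr^{-\vartheta},\qquad cr^{-\vartheta-2}-C\le\phi''(r)\le C(r^{-\vartheta-2}+1), \tag{H2}
$$
$$
\textstyle\sum_k\|\psi_k\|_{W^{2,\infty}}^2<\infty. \tag{H3}
$$

Fix $s\in(1/2,1]$. A *solution* is an adapted process with paths in
$$C([0,\infty);H^s)\cap L^2_{\rm loc}([0,\infty);H^{s+2})$$
that satisfies the integrated equation in $H^{s-2}$, or equivalently against smooth test functions. A solution of (1) must also be strictly positive on $[0,\infty)\times\mathbb T$.

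**Theorem.** *Assume (H1)–(H3). Let $u_0$ be an $\mathcal F_0$-measurable $H^s$-valued random variable with $\min u_0>0$ a.s. Then (1) has a unique solution. Almost surely,*
$$
u\in H^{\theta,r}_{\rm loc}\big((0,\infty);H^{3-4\theta,\zeta}(\mathbb T)\big)\quad\text{for all }\theta\in[0,\tfrac12),\ r,\zeta\in(2,\infty), \tag{2}
$$
$$
u\in C^{\theta_1}_{\rm loc}\big((0,\infty);C(\mathbb T)\big)\cap C\big((0,\infty);C^{\theta_2}(\mathbb T)\big)\quad\text{for all }\theta_1\in[0,\tfrac12),\ \theta_2\in(0,3). \tag{3}
$$

### Previous results

Fischer and Grün [FG] constructed positive martingale solutions for $m(u)=u^2$. Grün and Klein [GK] did so for $m(u)=u^n$, $2<n<3$, with an additional Stratonovich-type drift.

The best known well-posedness result, and the only previous proof I know, is that of Agresti and Sauerbrey [AS, Theorems 1.12 and 1.13]. It has the same conclusion as the theorem above. Its hypotheses include (H2), (H3), the derivative bounds in (H1), and
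$$
r^{n+2}\lesssim m(r)\lesssim r^n\quad(r\le1),\qquad 1\lesssim m(r)\lesssim r^\nu\quad(r\ge1),\qquad \nu<6,\quad \vartheta>\max\{2,6-2n\}.
$$
These bounds imply the first inequality in (H1), so our theorem contains theirs.

The proof in [AS] develops weighted stochastic maximal $L^p$-regularity for operators with random coefficients that are only measurable in time. It applies the Agresti–Veraar theory of quasilinear stochastic evolution equations, runs three regularity bootstraps and derives blow-up criteria. It then closes moment estimates for a family of $\alpha$-entropies and for the energy.

### What is new

1. **One Lyapunov function replaces the moment estimates (§3).** Let $E$ be the energy and $S$ the entropy whose density satisfies $h''=(1+r)/m$. For a suitable constant $K$, the drift of $\log E+KS$ is bounded above. The martingale terms never have to be estimated.
2. **The local theory is a Hilbert-space argument (§4).** After a truncation, (1) is locally monotone in $H^s$. Its Galerkin approximations converge on the given probability space.
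3. **One bootstrap gives all the regularity (§5).** After subtracting a constant-coefficient stochastic convolution and integrating in $x$, we are left with $W_t+aW_{xxxx}=f$, where $a$ is continuous. This is solved path by path.

Neither the abstract quasilinear theory nor stochastic $L^p$-theory for variable coefficients is needed. Some cases are also new: $\nu=6$, the endpoint $\vartheta=6-2n$ for $n<2$, and mobilities such as $r^3/(1+r^4)$.

The separate local theory of [AS] in arbitrary dimension and its auxiliary moment bounds are neither used nor reproved here. Borrowed ideas are credited where they appear.

## 2. Notation and standard tools

We write $\bar v=\int v=\int_{\mathbb T}v\,dx$ and $Q_T=(0,T)\times\mathbb T$. Let $\langle j\rangle=\max\{1,2\pi|j|\}$, and let $\Lambda$ be the Fourier multiplier with this symbol. The space $H^\sigma$ has inner product
$$(v,w)_\sigma=\sum_j\langle j\rangle^{2\sigma}\hat v_j\overline{\hat w_j}$$
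and norm $\|\cdot\|_\sigma$. The same formula pairs $H^{\sigma-2}$ with $H^{\sigma+2}$. Let $P_n$ be the projection onto frequencies $|j|\le n$.

For a sequence $G=(G_k)$ we write $|G|^2=\sum G_k^2$, $\|G\|_\sigma^2=\sum\|G_k\|_\sigma^2$ and $G\,d\beta=\sum G_k\,d\beta^k$. The letter $M$ denotes a continuous local martingale starting at zero. By Fatou's lemma, $\mathbb EM_T\le0$ if $M$ is bounded below by an integrable random variable.

Besides Sobolev embeddings, we use three standard facts.

**(F1) Sobolev calculus.** The space $H^s\subset C(\mathbb T)$ is an algebra. For $F\in C^\infty(\mathbb R)$, the map $v\mapsto F(v)$ is Lipschitz on bounded subsets of $H^s$. For $2\le p<\infty$, the Gagliardo–Nirenberg inequalities give
$$
\|v_x\|_{L^{2p}}^2\le C\|v\|_{L^\infty}\|v\|_{W^{2,p}},\qquad \|v\|_{W^{2,3p/2}}^{3}\le C\|v\|_{L^\infty}\|v\|_{W^{3,p}}^2. \tag{4}
$$

**(F2) Itô's formula for the squared norm [KR].** Let $y_0$ be $\mathcal F_0$-measurable in $H^\sigma$. Let $y,F,G$ be progressive and a.s. square integrable on $(0,T)$ in $H^{\sigma+2}$, $H^{\sigma-2}$ and $\ell^2(H^\sigma)$, respectively. Suppose that $y=y_0+\int_0^\cdot F\,dt+\int_0^\cdot G\,d\beta$ a.e. Then $y$ has a version that is continuous in $H^\sigma$, and
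$$d\|y\|_\sigma^2=\big(2(F,y)_\sigma+\|G\|_\sigma^2\big)dt+dM.$$

**(F3) The constant-coefficient operator $\partial_t+\partial_x^4$.** Let $2\le p<\infty$ and $0\le\theta<1/2$, and put
$$X_p=\{W\in W^{1,p}(0,T;L^p)\cap L^p(0,T;W^{4,p}):W(0)=0\}.$$

(a) The map $\partial_t+\partial_x^4:X_p\to L^p(Q_T)$ is an isomorphism, and $X_p\subset H^{\theta,p}(0,T;H^{4-4\theta,p})$. For every constant $a_0>0$ and every $W\in X_p$,
$$a_0\|W_{xxxx}\|_{L^p(Q_T)}\le C_p\|W_t+a_0W_{xxxx}\|_{L^p(Q_T)},$$
with $C_p$ independent of $a_0$ and $T$. These are classical Fourier multiplier estimates; see [PS, Chapters 4 and 6].

(b) Let $G$ be progressive, with spatial mean zero and paths in $L^p(0,T;W^{1,p}(\mathbb T;\ell^2))$. Then the solution of $dz=-z_{xxxx}\,dt+G\,d\beta$, $z(0)=0$, lies a.s. in $H^{\theta,p}(0,T;H^{3-4\theta,p})$. This is [NVW, Theorem 1.2(1)], applied after stopping to the operator $\Lambda^4$ and the integrand $G_x$.

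Existence and uniqueness need (F3) only for $p=2$ and $\theta=0$. In that case it follows from Plancherel's theorem and the Itô isometry.

## 3. The Lyapunov inequality

Define $h\ge0$ by $h''(r)=(1+r)/m(r)$ and $h(1)=h'(1)=0$. For positive $v$ put
$$
E=1+\int\big(\tfrac12v_x^2+\phi(v)\big),\qquad S=\int h(v),\qquad D=\int(1+v)\big(v_{xx}^2+v^{-\vartheta-2}v_x^2\big).
$$
In this section $m,g,\phi,h$ and their derivatives are evaluated at $v$. For positive $v\in H^3$, let
$$J=m(v_{xxx}-\phi''v_x)+\kappa (g')^2\,(-v_x),\qquad B_k=(g\psi_k)_x,$$
so that (1) reads $du=-J_x\,dt+B\,d\beta$. We check in §6 that the Itô drifts of $E$ and $S$ are
$$
\mathcal LE=-\int(v_{xxx}-\phi''v_x)J+\frac12\int\big(|B_x|^2+\phi''|B|^2\big),\qquad
\mathcal LS=\int h''\big(v_xJ+\tfrac12|B|^2\big).
$$

The functional $S$ is the sum of the entropy of [BF] and an endpoint $\alpha$-entropy of [BBD]. Controlling energy production by entropy dissipation goes back to [FG, DGGG, AS], and bounds like (5) appear in [FG, AS].

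**Proposition 1.** *Let $v\in H^1$ be positive with $1/L\le\bar v\le L$. With constants depending only on $L$ and the coefficients of (1),*
$$
\max v^3+\max v^{1-\vartheta/2}\le CE. \tag{5}
$$
*If also $v\in H^3$, then $\mathcal LS\le C-cD$ and $\mathcal LE\le CE(1+D)$. Hence, for some $K>0$,*
$$
\mathcal LE/E+K\mathcal LS\le C. \tag{6}
$$

*Proof. Pointwise bounds.* Since $v$ takes the value $\bar v$, for every real $\gamma$ we have
$$\max v^\gamma\le\bar v^\gamma+|\gamma|\int v^{\gamma-1}|v_x|.$$
For $\gamma=3/2$ the integral is at most $(2\bar vE)^{1/2}$. For $\gamma=1-\vartheta/2$ it is at most $\int(v^{-\vartheta}+v_x^2)\le CE$. This proves (5). The choices $\gamma=1$ and $\gamma=-\vartheta/2$, together with $\|v_x\|_0\le\|v_{xx}\|_0$, give
$$
\max v^2+\max v^{-\vartheta}\le C(1+D). \tag{7}
$$
By (H1), $v|g'|+v^2|g''|\le Cg$. Using (H3) and $2v_x^2\le v^{-2}v_x^4+v^2$, we obtain
$$
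|B|^2+(g')^2v_x^2\le C\frac m{v^2}(v_x^2+v^2), \tag{8}
$$
$$
|B_x|^2+\big|((g')^2v_x)_x\,v_{xx}\big|\le C\frac m{v^2}\big(v_{xx}^2+v^{-2}v_x^4+v^2\big). \tag{9}
$$

*Entropy.* Since $\int v_x^2v_{xx}=0$, we have
$$\int(1+v)v_xv_{xxx}=-\int(1+v)v_{xx}^2.$$
The $\kappa$-term in $\mathcal LS$ is nonpositive. So (8), (H2) and $v^{-2}\le\varepsilon v^{-\vartheta-2}+C_\varepsilon$ give
$$
\mathcal LS\le\int(1+v)\big(-v_{xx}^2-\phi''v_x^2+Cv^{-2}v_x^2+C\big)\le-cD+C\big(1+\|v_x\|_{L^\infty}^2\big).
$$
Positivity gives $|\hat v_j|\le\bar v$. Use this for low frequencies and Cauchy–Schwarz for high frequencies to get $\|v_x\|_{L^\infty}\le C_\varepsilon+\varepsilon\|v_{xx}\|_0$. Taking $\varepsilon$ small yields $\mathcal LS\le C-cD$.

*Energy.* The first term of $\mathcal LE$ equals
$$-\int m(v_{xxx}-\phi''v_x)^2-\kappa\int\big(((g')^2v_x)_xv_{xx}+\phi''(g')^2v_x^2\big).$$
Drop the negative square. By (H1) and (5), $m/v^2\le C(E+v^4)$. Thus (8), (9) and (H2) yield
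$$
\mathcal LE\le C\int(E+v^4)\big(v_{xx}^2+v^{-2}v_x^4+v^{-\vartheta-2}v_x^2+v^{-\vartheta}+v^2\big).
$$
For $\gamma\ne1$, the identity $\int(v^{\gamma-1}v_x^3)_x=0$ and Cauchy–Schwarz give the classical inequality
$$\int v^{\gamma-2}v_x^4\le\frac9{(\gamma-1)^2}\int v^\gamma v_{xx}^2.$$
Taking $\gamma=0$ and $\gamma=4$, we can absorb the term $v^{-2}v_x^4$ into the term $v_{xx}^2$. Finally, $E+v^4\le CE(1+v)$ by (5). Therefore, by (7),
$$\mathcal LE\le CE\big(D+\max v^{-\vartheta}+\max v^2\big)\le CE(1+D).\qquad\blacksquare$$

## 4. The truncated equation

Fix $0<\delta<s-1/2$. We need one commutator estimate of a familiar type.

**Lemma 2.** *For $a\in H^s$ and $f\in H^{s-1}$,*
$$
\|\Lambda^{s-1}(af)-a\Lambda^{s-1}f\|_0\le C\|a\|_s\|f\|_{s-1-\delta}.
$$
*In particular, $\|af\|_{s-1}\le C\|a\|_s\|f\|_{s-1}$.*

*Proof.* It suffices to treat trigonometric polynomials; the product then extends by continuity. Put $a_j=\langle j\rangle^s|\hat a_j|$ and $f_l=\langle l\rangle^{s-1-\delta}|\hat f_l|$. The $j$-th Fourier coefficient of the commutator is bounded by $\sum_lk_{jl}a_{j-l}f_l$, where
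$$k_{jl}=\langle j-l\rangle^{-s}\langle l\rangle^\delta|q^{1-s}-1|,\qquad q=\langle l\rangle/\langle j\rangle.$$

If $q\le2$, then $|q^{1-s}-1|\le|q-1|\le\min\{1,2\langle j-l\rangle/\langle l\rangle\}$. Hence $k_{jl}\le2\langle j-l\rangle^{\delta-s}$.

If $q>2$, then $\langle j-l\rangle\ge\langle l\rangle/2$. Hence $k_{jl}\le2\langle l\rangle^{1-2s+\delta}\langle j\rangle^{s-1}\le2\langle j\rangle^{\delta-s}$.

As $s-\delta>1/2$, it follows that $\sup_l\sum_jk_{jl}^2<\infty$. For any nonnegative unit vector $(y_j)\in\ell^2$,
$$
\sum_{j,l}k_{jl}a_{j-l}f_ly_j\le\Big(\sum_{j,l}k_{jl}^2f_l^2\Big)^{1/2}\Big(\sum_{j,l}a_{j-l}^2y_j^2\Big)^{1/2}\le C\|f\|_{s-1-\delta}\|a\|_s.\qquad\blacksquare
$$

For $N\ge2$ define the open set
$$O_N=\{v\in H^s:\|v\|_s<N,\ \min v>1/N\}.$$
Functions in $\overline{O_N}$ take values in a compact interval $I_N\subset(0,\infty)$. Choose $m_N,\Phi_N,g_N\in C^\infty(\mathbb R)$ that agree with $m,\Phi,g$ near $I_N$, with $m_*:=\inf m_N>0$ and $g_N(0)=0$.

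Let $\pi v=\mu(v)v$, where $\mu(v)=\min\{1,N/\|v\|_s\}$. This is the projection onto the ball of radius $N$ in $H^s$. Set
$$
J(v)=m_N(\pi v)v_{xxx}-\Phi_N(\pi v)v_x,\qquad A(v)=-J(v)_x,\qquad B_k(v)=(g_N(\pi v)\psi_k)_x.
$$
The truncated equation is
$$
du=A(u)\,dt+B(u)\,d\beta,\qquad u(0)=u_0. \tag{$1_N$}
$$
It conserves $\bar u$ and coincides with (1) on $\overline{O_N}$. Constants in §§4–5 may depend on $N$.

**Lemma 3.** *The maps $A:H^{s+2}\to H^{s-2}$ and $B:H^{s+2}\to\ell^2(H^s)$ are Lipschitz on bounded sets, and $\|A(v)\|_{s-2}+\|B(v)\|_s\le C\|v\|_{s+2}$. With $w=u-v$, $\lambda=m_*/2$ and $\rho(v)=C(1+\|v\|_{s+2}^2)$,*
$$
2(A(u)-A(v),w)_s+\|B(u)-B(v)\|_s^2+\lambda\|w\|_{s+2}^2\le\rho(v)\|w\|_s^2. \tag{10}
$$

*Proof.* Write $J(v)=a(v)v_{xxx}-b(v)v_x$ and $B_k(v)=\gamma_1(v)\psi_kv_x+\gamma_0(v)\psi_k'$, where
$$a(v)=m_N(\pi v),\quad b(v)=\Phi_N(\pi v),\quad\gamma_1(v)=\mu(v)g_N'(\pi v),\quad\gamma_0(v)=g_N(\pi v).$$
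The maps $\pi$ and $\mu$ are bounded and Lipschitz. By (F1), so are these four maps from $H^s$ to $H^s$. We have $A(u)-A(v)=-(a(u)w_{xxx})_x+R_x$, with
$$R=b(u)w_x+(b(u)-b(v))v_x-(a(u)-a(v))v_{xxx},$$
and
$$B_k(u)-B_k(v)=\gamma_1(u)\psi_kw_x+(\gamma_1(u)-\gamma_1(v))\psi_kv_x+(\gamma_0(u)-\gamma_0(v))\psi_k'.$$
Lemma 2, the algebra property and (H3) give
$$
\|R\|_{s-1}+\|B(u)-B(v)\|_s\le C\|w\|_{s+1}+C\|v\|_{s+2}\|w\|_s
$$
and $\|a(u)w_{xxx}\|_{s-1}\le C\|w\|_{s+2}$. This proves the Lipschitz assertion. Taking $v=0$ gives the growth bound, because $A(0)=0$ and $B(0)=0$.

For the leading term, Lemma 2 and $a(u)\ge m_*$ give
$$
\big((a(u)w_{xxx})_x,w\big)_s=(a(u)w_{xxx},w_{xxx})_{s-1}\ge m_*\|w_{xxx}\|_{s-1}^2-C\|w\|_{s+2-\delta}\|w\|_{s+2}.
$$
Also $\|w_{xxx}\|_{s-1}^2=\|w\|_{s+2}^2-\bar w^2$. By Young's inequality, the first two terms of (10) therefore sum to at most
$$-m_*\|w\|_{s+2}^2+C\|w\|_{s+2-\delta}^2+C\|v\|_{s+2}^2\|w\|_s^2.$$
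Now use $\|w\|_{s+2-\delta}^2\le\varepsilon\|w\|_{s+2}^2+C_\varepsilon\|w\|_s^2$. $\blacksquare$

Inequality (10) is a local monotonicity condition in the sense of [LR]. We deduce existence directly, by an exponential-weight argument in the style of Breckner [Br].

**Proposition 4.** *Let $u_0\in L^2(\Omega,\mathcal F_0;H^s)$. Then $(1_N)$ has a unique solution $u$. If $v$ solves (1), or $(1_{N'})$ with $N'\ge N$, with the same initial value, then $u=v$ up to the first exit of $v$ from $O_N$.*

*Proof. Uniqueness.* Put $e_v(t)=\exp(-\int_0^t\rho(v))\in(0,1]$. Up to any stopping time before which both processes satisfy $(1_N)$, (F2) and (10) give
$$0\le e_v\|u-v\|_s^2\le M.$$
A nonnegative local martingale starting at zero vanishes. This proves both uniqueness assertions.

*Existence.* By uniqueness it suffices to work on $[0,T]$. The finite-dimensional equation
$$du_n=P_nA(u_n)\,dt+P_nB(u_n)\,d\beta,\qquad u_n(0)=P_nu_0,$$
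has a global solution by Lemma 3. Itô's formula, (10) with $v=0$, and Gronwall's lemma bound $u_n$ in $L^2(\Omega\times(0,T);H^{s+2})$.

Along a subsequence, $u_n$, $A(u_n)$ and $B(u_n)$ thus converge weakly in their $L^2$-spaces to progressive processes $u$, $A_\infty$ and $B_\infty$. Both integrals are bounded linear maps, so
$$u=u_0+\int_0^\cdot A_\infty\,dt+\int_0^\cdot B_\infty\,d\beta.$$
By (F2), $u$ is continuous in $H^s$. It remains to identify $A_\infty$ and $B_\infty$.

Let $v_n=P_nu$ and $w_n=u_n-v_n$. Then $w_n(0)=0$ and $\rho(v_n)\le\rho(u)$. Expanding the square shows that
$$\|B(u_n)-B_\infty\|_s^2\le\|B(u_n)-B(v_n)\|_s^2+2\big(B(v_n)-B_\infty,B(u_n)-B_\infty\big)_s.$$
Apply Itô's formula to $e_u\|w_n\|_s^2$, and use (10) for the pair $u_n,v_n$. We obtain
$$
\lambda\,\mathbb E\!\int_0^T\!e_u\|w_n\|_{s+2}^2\,dt\le2\,\mathbb E\!\int_0^T\!e_u\Big[\big(A(v_n)-A_\infty,w_n\big)_s+\big(B(v_n)-B_\infty,B(u_n)-B_\infty\big)_s\Big]dt.
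$$
In each pairing, the first entry converges strongly in $L^2$, by Lemma 3 and dominated convergence. The second entry converges weakly to zero. So the right side tends to zero.

Since $e_u>0$, we conclude that $u_n\to u$ in $H^{s+2}$ in measure on $\Omega\times(0,T)$. By continuity, $A_\infty=A(u)$ and $B_\infty=B(u)$. $\blacksquare$

## 5. Smoothing

The next lemma is classical. We include its proof by freezing coefficients.

**Lemma 5.** *Let $a\in C(\overline{Q_T})$ be positive and $f\in L^p(Q_T)$, $2\le p<\infty$. Then $W_t+aW_{xxxx}=f$ has a solution $W\in X_p$.*

*Proof.* Choose a finite smooth partition of unity $(\eta_i)$ on $\overline{Q_T}$ and constants $a_i>0$ with $|a-a_i|\le a_i/(2C_p)$ on $\operatorname{supp}\eta_i$. Let $W\in X_p$ be a solution, and let $\|\cdot\|$ denote the norm of $L^p(Q_t)$, $t\le T$. Apply (F3a) to $\eta_iW$ and absorb the term containing $a-a_i$:
$$\|(\eta_iW)_{xxxx}\|\le C\|(\partial_t+a\partial_x^4)(\eta_iW)\|\le C\|f\|+C\sum_{j\le3}\|\partial_x^jW\|.$$
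Sum over $i$, interpolate the lower derivatives and use the equation. This gives $\|W_t\|+\|W_{xxxx}\|\le C(\|f\|+\|W\|)$, uniformly in $t$.

Since $\|W(t)\|_{L^p}^p\le T^{p-1}\|W_t\|^p$, Gronwall's lemma yields $\|W\|_{X_p}\le C\|f\|_{L^p(Q_T)}$. The estimate is uniform over the coefficients $1-\alpha+\alpha a$, $0\le\alpha\le1$. The method of continuity now gives existence. $\blacksquare$

We now subtract a stochastic convolution and argue pathwise, as in [DMH] for second-order equations.

**Proposition 6.** *The solution $u$ of $(1_N)$ satisfies (2) and (3). On compact subintervals of $(0,\infty)$, almost surely,*
$$
u\in C_tH^1\cap L^2_tH^3,\qquad J(u)\in L^2_tL^2,\qquad B(u)\in L^2_t\,\ell^2(H^1). \tag{11}
$$

*Proof.* Suppose that, for some $p\ge2$,
$$
u\in L^p_{\rm loc}((0,\infty);W^{2,p})\quad\text{a.s.} \tag{12}
$$
This holds for $p=2$. Fix $\chi\in C_c^\infty(0,T)$.

Each path of $u$ is continuous on $\overline{Q_T}$. So are $a=m_N(\pi u)>0$ and $b=\Phi_N(\pi u)$. Since $\mu(u)\le1$ does not depend on $x$, (H3) gives
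$$|B(u)|+|B(u)_x|\le C(1+u_x^2+|u_{xx}|).$$
By (4) and (12), $G=\chi B(u)$ satisfies the assumptions of (F3b). Its stochastic convolution $z$ therefore lies in
$$Y_p:=\bigcap_{0\le\theta<1/2}H^{\theta,p}(0,T;H^{3-4\theta,p}).$$

The noise cancels in $w=\chi(u-\bar u)-z$. Pathwise, $w(0)=0$ and
$$
w_t+(aw_{xxx})_x=f_x,\qquad f=(1-a)z_{xxx}+\chi bu_x+\chi'\,\partial_x^{-1}(u-\bar u)\in L^p(Q_T). \tag{13}
$$
For each path, let $W\in X_p$ solve $W_t+aW_{xxxx}=f$, by Lemma 5. Then $W_x$ also solves (13), and $W_x\in Y_p$ by (F3a).

The difference $y=w-W_x$ lies in $L^2(0,T;H^{s+2})$ and solves $y_t+(ay_{xxx})_x=0$, $y(0)=0$. The estimate for the leading term in Lemma 3 gives $\frac d{dt}\|y\|_s^2\le C\|y\|_s^2$, so $y=0$. Hence
$$\chi u=\chi\bar u+z+W_x\in Y_p.$$

For $p=2$ this proves (11), with continuity in $H^1$ following from (F2) applied to $\chi u$.

For general $p$, the case $\theta=0$ gives $u\in L^p_{\rm loc}((0,\infty);W^{3,p})$. By the second inequality in (4), statement (12) then holds with $3p/2$ in place of $p$. By induction, $\chi u\in Y_p$ for all $p=2(3/2)^j$.

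Choosing $p\ge\max\{r,\zeta\}$ gives (2). Sobolev embedding in time and space gives (3), on taking $p$ large and $\theta$ close to $1/2$ or to $0$. $\blacksquare$

## 6. Proof of the theorem

**Local solution and uniqueness.** Split $\Omega$ into countably many $\mathcal F_0$-sets according to the least $L\ge2$ with $u_0\in O_L$. It suffices to treat each set separately, replacing $u_0$ by $1$ on its complement. So assume that $u_0\in O_L$ for a fixed $L$. Then $1/L\le\bar u_0\le L$.

For $N\ge L$, let $u^N$ solve $(1_N)$, and let $\tau_N>0$ be its first exit time from $O_N$. By Proposition 4, $\tau_N\le\tau_{N+1}$ and $u^{N+1}=u^N$ up to $\tau_N$. Put $\tau=\lim\tau_N$, and define $u=u^N$ up to $\tau_N$. Then $u$ solves (1) on $[0,\tau)$. By Proposition 4 again, every solution of (1) agrees with $u$ there.

It remains to show that $\tau=\infty$ a.s. The regularity statements (2) and (3) are then inherited from Proposition 6.

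**Itô's formula.** Fix $0<t_0<T$. Write $J=J(u^N)$ and $B=B(u^N)$. On $[t_0,T]$, for $F\in C^\infty(\mathbb R)$,
$$
d\int\tfrac12(u^N_x)^2=\int\big(-u^N_{xxx}J+\tfrac12|B_x|^2\big)\,dt+dM,
$$
$$
d\int F(u^N)=\int F''(u^N)\big(u^N_xJ+\tfrac12|B|^2\big)\,dt+dM.
$$
To see this, apply the finite-dimensional Itô formula to $P_nu^N$. By (11), $P_nu^N\to u^N$ in $C_tH^1\cap L^2_tH^3$, and $P_nJ$ and $P_nB$ converge in the spaces listed there. Thus the drift integrals converge a.s., and the stochastic integrals converge in probability.

Take $F$ equal to $\phi$, and then to $h$, near $I_N$. It follows that $E(u)$ and $S(u)$ have drifts $\mathcal LE$ and $\mathcal LS$ between $t_0$ and $\tau_N\wedge T$.

**No blow-up.** We use Khasminskii's argument [Kh] with
$$\mathcal V=\log E+KS\ge0.$$
For $l\in\mathbb N$, the events
$$\Gamma_N=\{\tau_N>t_0,\ \mathcal V(u(t_0))\le l\}\in\mathcal F_{t_0}$$
increase with $N$. Since the logarithm is concave, its Itô correction is nonpositive. By (6) and conservation of mass, on $\Gamma_N$ we have
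$$0\le\mathcal V(u(t\wedge\tau_N))\le l+CT+M_t,\qquad t_0\le t\le T,$$
where $M_{t_0}=0$ and $C$ is independent of $N$. Hence
$$\mathbb E\big[\mathbf 1_{\Gamma_N}\mathcal V(u(T\wedge\tau_N))\big]\le l+CT.$$

On $\Gamma_N\cap\{\tau_N\le T\}$, either $\|u(\tau_N)\|_s=N$ or $\min u(\tau_N)=1/N$. In the first case use $\|u\|_s^2\le\|u\|_1^2\le L^2+2E(u)$, and in the second use (5). Both give $E(u(\tau_N))\ge R_N$ for a deterministic sequence $R_N\to\infty$. Therefore, for large $N$,
$$\mathbb P\big(\Gamma_N\cap\{\tau\le T\}\big)\le\frac{l+CT}{\log R_N}.$$
The left side is nondecreasing in $N$ and the right side tends to zero. So the left side vanishes for every $N$.

On $\{\tau>t_0\}$ we have $\mathcal V(u(t_0))<\infty$, by (11) and positivity. Taking the union over $N$ and $l$ gives $\mathbb P(t_0<\tau\le T)=0$. Finally let $t_0\downarrow0$ and $T\uparrow\infty$. Since $\tau>0$, we obtain $\tau=\infty$ almost surely. $\blacksquare$
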